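# Exact damping laws for layer by layer growth in limited mobility models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the decay of layer by layer oscillations in noise reduced limited mobility growth models. For the 1+1 dimensional Family model with a large number $m$ of hits per atom, we derive the complete scaling function connecting the oscillating regime with the kinetically rough one. Its damping factor is $\exp(-\sqrt{2\pi^3t}/m)$. In 2+1 dimensions we prove that the oscillations survive for at least $e^{c\sqrt m}$ layers on arbitrarily large substrates. For the 1+1 dimensional Das Sarma–Tamborenea model, with any $m$ and any diffusion length $l$, we prove that the damping time is at most of order $m^2l^2$, that $\beta\ge1/3$ and $\alpha\ge1$, and that the mean square step height diverges. This excludes the two-loop exponents and the normal scaling that have been attributed to that model.

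## I. Introduction

A film grown by molecular beam epitaxy on a flat substrate at first completes one atomic layer after another, and its width $W$ oscillates with the period of one monolayer. Shot noise in the beam gradually puts distant regions out of phase. After a damping time $t_c$ the film is kinetically rough, with $W\sim t^\beta$ until the width saturates at $W\sim L^\alpha$ on a substrate of size $L$.

The simplest lattice descriptions are the limited mobility models of Das Sarma and Tamborenea (DT) [1], Wolf and Villain (WV) [2], and Family (F) [3]. They oscillate when the noise is suppressed, either by requiring $m$ hits for each added atom or by using a diffusion length $l>1$ [4–6]. Punyindu Chatraphorn and Das Sarma [6] fitted $t_c\sim m^\mu$ by data collapse. For DT they found $\mu\approx1.5$ in 1+1 and $\mu\approx2.5$ in 2+1 dimensions. For F they found $\mu=2$ in 1+1 dimensions and no collapse in 2+1. The available theory consists of dimensional analysis [7] and perturbative renormalization [8] of postulated continuum equations. It predicts exponents and a stretched exponential decay, but not the scaling function of a given lattice model.

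The rough regime of the 1+1 dimensional DT model is also unsettled. Early simulations showed growing step heights [9]. Later work [10,11] concluded that this anomaly is transient, and Ref. [11] reported agreement with Janssen's two-loop exponents [12], which have $\alpha<1$ and $\beta<1/3$.

The nearest rigorous results known to us concern other models. They include a $t^{1/4}$ lower bound for two-choice allocation on a ring [13], and convergence to the stochastic heat equation for smooth growth recursions with weak noise [14]. Katzav and Schwartz [15] derived exponent inequalities by comparing response and correlation functions.

In this paper we work directly with the lattice rules. We solve the damping problem for the 1+1 dimensional F model at large $m$, and show that in 2+1 dimensions $t_c$ exceeds every power of $m$. For the 1+1 dimensional DT model we prove bounds that cover both noise reduction techniques and decide the question of normal scaling.

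Section II defines the models and gives an exact reformulation of noise reduction. Section III states, proves and discusses the three theorems. Section IV lists what remains open.

## II. Models, Theory, and Background

The substrate is a periodic lattice of side $L\ge5$ in $d=1$ or $2$ dimensions, flat at $t=0$. Atoms land on each site as a Poisson process of rate $m$ and relax at once. Call a site a *kink* if it has a higher nearest neighbor.

- **DT.** An atom landing on a kink stays. Any other atom moves to the nearest kink within distance $l$, with ties split evenly, and stays if there is none. For $l=1$ this is the original model.
- **WV.** The atom moves to a site within distance $l$ with the most higher neighbors, and stays if its own site is one of these.
- **F.** The atom stays unless some nearest neighbor is strictly lower. In that case it moves to one of the lowest neighbors, chosen uniformly.

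The hit is credited to the site where the atom ends up. If $u_x$ is the number of hits at $x$, the height is $h_x=\lfloor u_x/m\rfloor$. Site $x$ thus receives hits at a rate $m\,r_x(h)$, where

$$\sum_x r_x=L^d . \tag{1}$$

The mean thickness differs from $t$ by less than one layer. With $\langle\cdot\rangle$ the ensemble average and $\bar h$ the spatial mean, we define

$$W^2=\langle (h_0-\bar h)^2\rangle,\qquad t_c=\inf\{t:W(t)\ge1\}. \tag{2}$$

We write $\nabla$ and $\Delta$ for the lattice gradient and Laplacian. The letters $c$ and $C$ denote positive absolute constants.

The standard time change for jump processes [16] gives $u_x(t)=N_x(m\int_0^t r_x\,dt')$, with independent unit Poisson processes $N_x$. The time $T_x(n)$ at which $h_x$ reaches $n$ is therefore the first time for which

$$\int_{T_x(n-1)}^{T_x(n)} r_x\,dt'=\gamma_x(n),\qquad T_x(0)=0. \tag{3}$$

The $\gamma_x(n)$ are independent, and each is the average of $m$ unit exponentials. Given these variables, Eq. (3) fixes the heights uniquely, one event after another. Waiting time descriptions of this kind were used by Tang [17].

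Equation (3) has a consequence common to all three rules. Suppose each layer is finished before the next begins. While the surface is flat at height $n-1$, all $r_x$ equal one. Let $w_x(n)$ be the time at which $x$ would be raised if this remained so.

As the layer fills, the rates depend only on the set of raised sites, and some unraised site always has $r_x\ge1$. Hence $T(n)$ and $w(n+1)-\gamma(n+1)$ are functions of $w(n)$ that do not involve $m$ and that commute with shifts and positive rescalings of time. Writing $\gamma=1+\zeta/\sqrt m$, we obtain

$$T_x(n)=n+m^{-1/2}\,\mathcal T_x(n;\zeta), \tag{4}$$

where the function $\mathcal T$ is independent of $m$. As $m\to\infty$ each $\zeta$ converges in total variation to a standard Gaussian. For fixed $L$ and $n$, the supposition and Eq. (4) therefore hold with probability tending to one.

Equation (4) suggests a heuristic estimate, in the spirit of earlier arguments for noise reduced models [4,17]. If $\mathcal T$ spreads as $n^\beta$, coherence is lost when $n^\beta\sim\sqrt m$, so that

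$$\mu=1/(2\beta). \tag{5}$$

The one-loop values $\beta=1/3$ and $1/5$ for the nonlinear conserved growth equation [18] give $\mu=3/2$ and $5/2$. These are the DT values fitted in Ref. [6], which were there compared with the predictions $4/3$ and $2$. Equation (5) assumes an interchange of limits and is not used in any proof below.

## III. Results and Discussions

We begin with the 1+1 dimensional DT model. Let $G^2(t)=\langle(h_1-h_0)^2\rangle$ be the mean square step height, and put

$$b=\tfrac12l(l+1),\qquad \xi(t)=(160\,m b^2t)^{1/3},\qquad R=\min\{\xi(t),L/2\pi\}.$$

**Theorem 1 (DT, $d=1$).** *For all $m,l\ge1$, $t\ge1$ and $L\ge2\pi\xi(1)$,*

$$W(t)\ge\frac{R}{80\,mb}-\frac12,\qquad G(t)\ge\frac{\sqrt{\log_2[R/\xi(1)]}}{180\,mb}-1. \tag{6}$$

*In particular, $t_c\le10800\,m^2b$ whenever $L\ge240\pi mb$.*

*Proof.* We first show that in every configuration

$$r=1+\Delta\Phi,\qquad 0\le\Phi_x\le b. \tag{7}$$

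This is a quantitative form of the known symmetry that forbids a tilt induced current in the DT model [19].

Take consecutive kinks at $0$ and $n$, and let $j_x$ be the net rightward current across the bond $(x,x+1)$, divided by $m$. Only atoms landing between the two kinks cross these bonds. Reflection of the gap therefore gives $j_x=-j_{n-1-x}$.

Set $\Phi_x=-\sum_{0\le i<x}j_i$. It vanishes at both kinks, so the definitions in different gaps agree, and $r_x=1+j_{x-1}-j_x=1+\Delta\Phi_x$. In the left half of the gap $0\le-j_x\le(l-x)_+$, which gives $0\le\Phi\le b$. Moreover, $\Phi_x=b$ if $x$ is farther than $l$ from every kink. If there are no kinks, take $\Phi\equiv b$.

Let $\Theta\ge m^{-1/2}$ be any number such that

$$\Big\langle\Big(\int_I(b-\Phi_0)\,dt'\Big)^2\Big\rangle\le\Theta^2 \tag{8}$$

for every unit interval $I\subset[0,t]$. The choice $\Theta=b$ is always allowed. We prove (6) with $\Theta$ in place of $b$, also in the definition of $\xi$.

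Put $v=u/m$. For $1\le t_0\le t$, Eq. (7) gives

$$v(t)=v(t-t_0)+t_0+M-\Delta\int_{t-t_0}^t(b-\Phi)\,dt'. \tag{9}$$

The $M_x$ are martingale increments. They are uncorrelated with each other and with $v(t-t_0)$, and Eq. (1) gives $\sum_x\langle M_x^2\rangle=Lt_0/m$.

For $2\pi/L\le\kappa\le1$, define

$$\|f\|_\kappa^2=\sum_{\kappa/2<|k|\le\kappa}\langle|\hat f_k|^2\rangle,\qquad \hat f_k=\frac1L\sum_xe^{-ikx}f_x .$$

The shell contains at least $\kappa L/10$ wave numbers. On it the eigenvalues $\omega_k=4\sin^2(k/2)$ of $-\Delta$ lie between $\kappa^2/5$ and $\kappa^2$.

The first three terms of (9) together have squared norm at least $\|M\|_\kappa^2\ge\kappa t_0/10m$. For the last term, cover the time interval by at most $2t_0$ unit intervals. Parseval's identity, translation invariance and (8) bound its norm by $2\kappa^2t_0\Theta$. Hence

$$\|v(t)\|_\kappa\ge\sqrt{\kappa t_0/10m}-2\kappa^2t_0\Theta .$$

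If $1/R\le\kappa\le1/\xi(1)$, the choice $t_0=(160\,m\Theta^2\kappa^3)^{-1}$ lies in $[1,t]$ and gives

$$\|v(t)\|_\kappa\ge\frac1{80\,m\Theta\kappa}. \tag{10}$$

Taking $\kappa=1/R$ bounds the width of $v$ from below. Each of the disjoint shells $\kappa=2^j/R\le1/\xi(1)$ contributes at least $\frac15(80m\Theta)^{-2}$ to $\langle(v_1-v_0)^2\rangle=\sum_k\omega_k\langle|\hat v_k|^2\rangle$. Since $0\le v-h<1$, passing from $v$ to $h$ changes the width by at most $1/2$ and $G$ by at most one. This proves (6). The bound on $t_c$ follows by setting $R=120mb$. ∎

On a large substrate, Eq. (6) gives $W\ge\frac1{15}(t/m^2b)^{1/3}-\frac12$. At late times it gives $W\ge L/(160\pi mb)-\frac12$. Whenever the exponents exist, therefore,

$$\beta\ge1/3,\qquad\alpha\ge1 .$$

The two-loop values $\beta\approx0.330$ and $\alpha\approx0.969$ [12] cannot be those of the DT model for any $m$ or $l$. Furthermore, $G^2$ grows at least as $\ln t$ when $L\to\infty$, whereas normal scaling with $\alpha<1$ requires it to saturate. The growth of the step heights [9] is thus permanent, contrary to the interpretation in Refs. [10,11]. The proof uses the boundedness of $\Phi$, so it makes no claim about the continuum equation itself.

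The freedom in $\Theta$ sharpens the damping bound. For $l=1$, $b-\Phi_x$ is at most the number of kinks among $x$ and $x\pm1$. Let $\theta$ bound the root mean square time that a site spends as a kink during any unit interval before $t_c$. Then, for large $L$,

$$t_c\le10800\,m^2\max\{3\theta,\,m^{-1/2}\}. \tag{11}$$

By Eq. (4), the first layers fill in times of order $m^{-1/2}$. If $\theta$ stays of that order, which we have not proved, Eq. (11) improves $\mu\le2$ to $\mu\le3/2$.

We turn to the F model, where Eq. (3) leads to an explicit recursion. For a vector $T$ of times, let $n_y(t')$ be the number of neighbors $z$ of $y$ with $T_z>t'$. For neighbors $x\sim y$, put

$$J_{yx}=\int_{T_y}^{T_x}\frac{dt'}{n_y(t')}\quad\text{if }T_y<T_x,$$

and $J_{yx}=0$ otherwise. Define

$$\mathcal A_x(T)=T_x+\sum_{y\sim x}J_{yx},\qquad \mathcal B_x(T)=T_x+\sum_{y\sim x}J_{xy}=\max_{|z-x|\le1}T_z. \tag{12}$$

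Note that $\sum_x\mathcal A_x=\sum_x\mathcal B_x$.

Both maps are continuous, and linear on each cone in which the order of the $T_x$ is fixed. To find the coefficients, let $t_0=T_y<t_1<\dots<t_j$ be the times of $y$ and of its later neighbors. If $T_x=t_i$ with $i\ge1$, then

$$J_{yx}=\frac{t_i-t_0}{j}+\sum_{a=1}^{i-1}\Big(\frac1{j-a}-\frac1{j-a+1}\Big)(t_i-t_a).$$

The matrix $A$ of $\mathcal A$ on a cone thus has the form

$$(Ag)_x=g_x+\sum_z a_{xz}(g_x-g_z),\qquad a_{xz}\ge0,\qquad\sum_za_{xz}\le2d, \tag{13}$$

with $a_{xy}+a_{yx}\ge1/(2d)$ on every bond.

The matrix $1-A/(2d+1)$ is nonnegative, with row sums $2d/(2d+1)$. Hence $T\mapsto T-[\mathcal A(T)-w]/(2d+1)$ is a contraction in the maximum norm for every $w$. It follows that $\mathcal A$ is invertible and that $\mathcal A^{-1}$ does not increase distances in that norm. The geometric series shows that each $A^{-1}$ is nonnegative with unit row sums.

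From now on, $T(n)$ and $w(n)$ denote the solution of

$$w(n+1)=\mathcal A(T(n+1))=\mathcal B(T(n))+\gamma(n+1),\qquad T(0)=w(0)=0. \tag{14}$$

**Lemma.** *Suppose that*

$$T_x(n+1)>\mathcal B_x(T(n))\quad\text{for all }x\text{ and }0\le n<N. \tag{15}$$

*Then, for $t<\min_xT_x(N)$, the heights of the F model are $h_x(t)=\max\{n\le N:T_x(n)\le t\}$.*

*Proof.* Define heights by this formula. By (15), neighbors never differ by more than one. Consider the interval from $T_x(n)$ to $T_x(n+1)$. Site $x$ loses its own atoms until time $\mathcal B_x(T(n))$ and keeps them afterwards. From time $T_y(n+1)$ on, it also receives the fraction $1/n_y$ of the atoms landing on a neighbor $y$.

The integral of $r_x$ over the interval is therefore $\mathcal A_x(T(n+1))-\mathcal B_x(T(n))=\gamma_x(n+1)$, and $r_x\ge1$ just before the interval ends. So these heights obey Eq. (3), whose solution is unique. ∎

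**Theorem 2 (F, $d=1$).** *Let $m\to\infty$ with $L/m\to\infty$ and $\ln L\le m^{1/3}$. Let $t/m^2\to\tau\in(0,\infty)$ and $t-\lfloor t\rfloor\to\phi$. Put*

$$S=\sqrt{\tau/2\pi},\qquad q_j=e^{-2\pi^2j^2S}.$$

*Then $h_0(t)-\lfloor t\rfloor$ converges in law to $\lfloor X\rfloor$, where $X$ is Gaussian with mean $\phi$ and variance $S$. Moreover,*

$$W^2\to S+\frac1{12}+\sum_{j\ge1}q_j\Big(4S+\frac1{\pi^2j^2}\Big)\cos2\pi j\phi-\Big(\sum_{j\ge1}\frac{q_j\sin2\pi j\phi}{\pi j}\Big)^2. \tag{16}$$

*Proof.* Let $N=\lceil2t\rceil+2$ and

$$\sigma=\max_{x,\;n\le N}|T_{x+1}(n)-T_x(n)|.$$

The main task is to show that $\sigma$ stays small for all $N$ layers.

*Step 1: the linear part.* In one dimension $J_{yx}=(T_x-T_y)_+-\Pi_y/2$, where $\Pi_y=(\min\{T_{y-1},T_{y+1}\}-T_y)_+$. Therefore $\mathcal B-\mathcal A=\Delta(T+\Pi/2)$.

Write $e^\Delta=1+\Delta+\Delta H\Delta$, where $H=\sum_{j\ge0}\Delta^j/(j+2)!$ is bounded in the maximum norm. Equation (14) becomes

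$$w(n+1)=e^\Delta w(n)+\gamma(n+1)+\Delta\rho(n),\qquad\rho=T-w+\Pi/2-H\Delta w .$$

Since $0\le w-T\le2\sigma$ and $0\le\Pi\le\sigma$, we have $|\rho|\le C\sigma$. Iteration gives $w(n)=n+Z(n)+Y(n)$, with

$$Z(n)=\sum_{j=0}^{n-1}e^{j\Delta}[\gamma(n-j)-1],\qquad Y(n)=\sum_{j=0}^{n-1}\Delta e^{j\Delta}\rho(n-1-j). \tag{17}$$

We use the standard heat kernel bound $\|\nabla^ie^{j\Delta}f\|_\infty\le C(1+j)^{-i/2}\|f\|_\infty$ for $i=2,3$. It gives $|Y_x|\le C\sigma\ln N$ and, for $K\ge2$,

$$|Y_{x+K}-Y_x|\le C\sigma\sum_{j\ge1}\min\{j^{-1},Kj^{-3/2}\}\le C\sigma\ln K. \tag{18}$$

*Step 2: the noise.* Put $\varepsilon=m^{-1/4}$. Let $\mathcal E$ be the event that $|\gamma_x(n)-1|\le\varepsilon$ and $|Z_{x+1}(n)-Z_x(n)|\le\varepsilon$ for all $x$ and $1\le n\le N$.

Each of these quantities is a linear combination of the independent variables $\gamma-1$. The coefficients are at most one in modulus, and their squares sum to at most $\sup_{0<\omega\le4}\omega/(1-e^{-2\omega})<5$. Also $\ln\langle e^{\lambda(\gamma-1)}\rangle\le\lambda^2/m$ for $|\lambda|\le m/2$. The exponential Chebyshev inequality with $\lambda=m\varepsilon/10$ yields

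$$\mathrm{Prob}(\mathcal E^c)\le4LN\,e^{-\sqrt m/20}. \tag{19}$$

This is smaller than every power of $1/m$. Since $r_x\le3$, the moments of $h_x(t)$ grow at most polynomially in $m$. The event $\mathcal E^c$ thus contributes nothing to the limits below.

*Step 3: on $\mathcal E$ we have $\sigma\le C\varepsilon$.* Fix a layer $n\ge1$ at which $\sigma$ is attained, and put $D_x=T_{x+1}(n)-T_x(n)$. After a translation and a reflection, $D_0=\sigma$.

Neighboring values of $\mathcal B(T(n-1))$ differ by at most $\sigma$. Equation (14) therefore gives $\mathcal A_{x+1}-\mathcal A_x\le\sigma+2\varepsilon$ for every $x$. If $D_x>0$, the left side is at least $D_x+J_{x,x+1}-J_{x-1,x}$, so

$$\sigma+2\varepsilon\ \ge\ \begin{cases}\frac32D_x,&D_{x-1}\le0,\\[2pt]2D_x-D_{x-1},&D_{x-1}>0.\end{cases} \tag{20}$$

Suppose $\sigma>2^{K+3}\varepsilon$ for an integer $K\ge2$. We claim that $\sigma-D_{-j}\le(2^{j+1}-2)\varepsilon$ for $0\le j\le K$. This holds for $j=0$. If it holds for $j$, then $D_{-j}>\frac34\sigma$, which excludes the first case of (20). The second case gives $\sigma-D_{-j-1}\le2(\sigma-D_{-j})+2\varepsilon$, which is the claim for $j+1$.

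Consequently $T_1(n)-T_{1-K}(n)\ge\frac34K\sigma$. By (17) and (18), the same difference is at most

$$2\sigma+K\varepsilon+C\sigma\ln K\le(3+C\ln K)\,\sigma .$$

For a large absolute constant $K$ this is a contradiction. Hence $\sigma\le2^{K+3}\varepsilon$.

*Step 4: the heights.* On $\mathcal E$, Eq. (14) now implies (15) and $T_x(n+1)-T_x(n)=1+O(\varepsilon)$. In particular $T_x(N)>t$, and the Lemma applies. With $n_0=\lfloor t\rfloor$ and $Z_x=Z_x(n_0)$,

$$T_x(n)=n+Z_x+O\big(\varepsilon\ln m+\varepsilon|n-n_0|\big). \tag{21}$$

Applying this to $T_x(h_x)\le t<T_x(h_x+1)$ gives

$$|h_x(t)+\tfrac12-t|\le(1+o(1))\,(|Z_x|+\tfrac12). \tag{22}$$

Let $p_j(y)$ be the kernel of $e^{j\Delta}$ on the ring. Then $\langle Z_0Z_y\rangle=m^{-1}\sum_{j<n_0}p_{2j}(y)$. The kernel satisfies

$$p_j(0)=(1+o(1))(4\pi j)^{-1/2}+O(1/L),\qquad p_j(y)\le C/|y|.$$

Thus $\langle Z_0^2\rangle\to S$, and $\langle Z_0Z_y\rangle\to0$ for $|y|\ge\sqrt{mL}$. The joint cumulants of order $i\ge3$ are $O(m^{2-i})$, because $\gamma$ has $i$th cumulant $(i-1)!\,m^{1-i}$. For such $y$, the pair $(Z_0,Z_y)$ therefore converges to independent Gaussians.

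The event $h_x(t)\ge n_0+i$ is the event $T_x(n_0+i)\le t$. By (21), $h_0-n_0$ and $h_y-n_0$ converge to independent copies of $\lfloor X\rfloor$. By (22) their fourth moments are bounded, so their second moments converge as well. Finally,

$$W^2=\frac1{2L}\sum_y\langle(h_0-h_y)^2\rangle,$$

and only a vanishing fraction of the sites have $|y|<\sqrt{mL}$. Hence $W^2\to\mathrm{Var}\lfloor X\rfloor$.

To evaluate the variance, write $\lfloor X\rfloor=X-\frac12+\psi(X)$, where

$$\psi=\sum_{j\ge1}\frac{\sin2\pi jX}{\pi j},\qquad\psi^2=\frac1{12}+\sum_{j\ge1}\frac{\cos2\pi jX}{\pi^2j^2}.$$

The Gaussian averages $\langle e^{2\pi ijX}\rangle=q_je^{2\pi ij\phi}$ and $\langle(X-\phi)\sin2\pi jX\rangle=2\pi jSq_j\cos2\pi j\phi$ give (16). ∎

Equation (16) has no adjustable parameter. It replaces the empirical form $W=f(t/m^\mu)$ of Ref. [6] by an explicit function of $t/m^2$ and of the phase $\phi$.

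For small $S$, $W^2$ oscillates between $0$ and $1/4$. The minimum is at $\phi=1/2$, where the mean coverage is an integer. For large $S$, the oscillation is governed by

$$q_1=\exp\big(-\sqrt{2\pi^3t}/m\big),$$

which has the stretched exponential form expected from Ref. [8]. What remains is $W^2\simeq\sqrt{t/2\pi}\,/m+1/12$. This is the Edwards–Wilkinson law [20] with unit surface tension and noise strength $1/m$, plus an intrinsic width.

The damping time follows too. The bound (22) is uniform for bounded $t/m^2$, and it keeps $W$ below one while $S\le0.24$. The two sums in (16) contribute less than $10^{-2}$ for $S\ge0.24$, and less than $10^{-7}$ for $S\ge0.9$. So $W$ first reaches one at $S=11/12$, to the latter accuracy, and for large $m$

$$t_c\simeq2\pi(11/12)^2m^2\simeq5.28\,m^2 .$$

In 2+1 dimensions the identity used in Step 1 is not available. We bound instead the sensitivity of the recursion to the noise, using Nash's method [21]. Similar random walk representations appear for gradient interfaces [22] and monotone growth recursions [23].

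**Theorem 3 (F, $d=2$).** *There are absolute constants $C_0$ and $c_0>0$ with the following properties.*

*(i) If $\epsilon=C_0\ln L/\sqrt m<1/2$, then with probability at least $1-L^{-20}$, every site reaches every height $n<L^2$ within $\epsilon$ of time $n$.*

*(ii) For large $m$, $t_c\ge e^{c_0\sqrt m}$ on every substrate with $L\ge e^{2c_0\sqrt m}$.*

*Proof. Step 1: one layer.* Where it exists, the derivative of $\mathcal B\circ\mathcal A^{-1}$ is $P=BA^{-1}$. Here $(Bg)_x$ is the value of $g$ at a site within distance one of $x$. The matrix $P$ is nonnegative with unit row sums. It also has unit column sums, because $\sum_x\mathcal A_x=\sum_x\mathcal B_x$ on an open cone.

Let $f=Ag$, so that $Pf=Bg$. With $g^2$ the componentwise square, Eq. (13) gives

$$f_x^2\ge g_x^2+2g_x\sum_za_{xz}(g_x-g_z)=(Ag^2)_x+\sum_za_{xz}(g_x-g_z)^2 .$$

Sum over $x$ and use $\sum_x(Ag^2)_x=\sum_x(Bg^2)_x=\|Bg\|^2$, where $\|\cdot\|$ is the Euclidean norm. The result is

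$$\|f\|^2\ge\|Pf\|^2+\tfrac14\|\nabla g\|^2 .$$

A difference of $Bg$ across a bond is a sum of at most three nearby differences of $g$, so $\|\nabla Pf\|\le C\|\nabla g\|$. The operator $(1-c\Delta)^{1/2}P$ thus has norm at most one, and so does its transpose. Hence

$$\|P^{\mathsf T}f\|^2\le f\cdot(1-c\Delta)^{-1}f. \tag{23}$$

*Step 2: many layers.* Let $f$ be a probability vector, so that $P^{\mathsf T}f$ is one too. Each Fourier mode contributes at most $L^{-2}$ to $\|f\|^2$. For $1/L\le\kappa\le1$, the modes with $|k|\le\kappa$ therefore contribute at most $C\kappa^2$, and (23) gives

$$\|P^{\mathsf T}f\|^2\le\|f\|^2-c\kappa^2\big(\|f\|^2-C\kappa^2\big).$$

Choose $\kappa^2=\|f\|^2/2C$. Each step then lowers $\|f\|^2$ by at least $c\|f\|^4$ until $\|f\|^2<2C/L^2$, and no step raises it. After any $j\le L^2$ such matrices have acted, $\|f\|^2\le C/(j+1)$.

The function $w_x(n)$ is continuous and piecewise linear in the $\gamma$'s. Almost everywhere, its gradient with respect to $\gamma(i)$ is $P_i^{\mathsf T}\cdots P_{n-1}^{\mathsf T}\delta_x$. Summing the squared norms over $i$ shows that, for $n\le L^2$, its Euclidean Lipschitz constant is at most $C\sqrt{\ln L}$.

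*Step 3: concentration.* Represent each $\gamma$ as $|\mathbf g|^2/2m$, with $\mathbf g$ a standard Gaussian vector in $\mathbb R^{2m}$. Replace $\gamma$ by $\min\{\gamma,4\}$. This changes $\gamma$ with probability at most $e^{-m}$ and lowers its mean by at most $e^{-m}$. The truncated variable is a $\sqrt{8/m}$-Lipschitz function of $\mathbf g$.

For the truncated recursion, conservation of the sum and translation invariance give $|\langle w_x(n)\rangle-n|\le L^2e^{-m}$. A $\Lambda$-Lipschitz function of independent standard Gaussians deviates from its mean by more than $a$ with probability at most $2e^{-a^2/2\Lambda^2}$ [24]. Here $\Lambda^2\le C\ln L/m$.

The hypothesis implies $m>4C_0^2\ln^2L$, so the shift of the mean is below $\epsilon/2$ for large $C_0$. A union bound gives

$$\mathrm{Prob}\Big(\max_{x,\;n\le L^2}|w_x(n)-n|>\epsilon\Big)\le L^4\big(e^{-m}+2L^{-cC_0^2}\big)\le L^{-20}$$

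for large $C_0$. The map $\mathcal A^{-1}$ fixes constant vectors and does not increase maximum distances, so the same bound holds for $T_x(n)$. Since $\epsilon<1/2$, condition (15) follows, and the Lemma proves (i).

*Step 4: larger substrates.* Put $c_0=1/(5C_0)$ and $L_0=\lceil e^{2c_0\sqrt m}\rceil$, and let $t\le\sqrt{L_0}$. Couple substrates of sides $L\ge L_0$ and $L_0$ by using the same arrivals and tie breaking in a box of side $L_0$ about the origin.

The two values of $h_0(t)$ can differ only if a time ordered chain of $k=\lfloor L_0/5\rfloor$ arrivals, each within distance two of the next, ends at or beside the origin. The expected number of such chains is at most $(13mt)^k/k!$, which is below $e^{-k}$ for large $m$.

Let $n$ be the integer nearest to $t$. By (i), $h_0(t)\in\{n-1,n\}$ except with probability at most $2L_0^{-20}$. Since $r_0\le5$, we have $\langle h_0^4\rangle\le C(1+t)^4$. The Cauchy–Schwarz inequality then gives

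$$W^2\le\langle(h_0-n+\tfrac12)^2\rangle\le\tfrac14+o(1),$$

uniformly in $t\le\sqrt{L_0}$. This proves (ii). ∎

Reference [6] tested exponents up to $\mu=10$ for this model and found no collapse. Theorem 3 excludes every finite exponent and shows that the persistence is not a finite size effect. Part (i) says more: up to exponentially large sizes and times, the entire surface becomes perfectly flat once in every period, with high probability.

## IV. Conclusion

Multiple hit noise reduction can be written exactly as a deterministic evolution driven by independent waiting times. For the F model this yields the full crossover function (16) in 1+1 dimensions and a lifetime of at least $e^{c\sqrt m}$ layers in 2+1 dimensions. For the 1+1 dimensional DT model, the current is the gradient of a bounded potential. That fact alone gives $t_c\le Cm^2l^2$, $\beta\ge1/3$, $\alpha\ge1$ and unbounded step heights, under either noise reduction technique.

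We have not determined the exact damping exponents of the DT and WV models. Equation (5) reproduces both measured DT values but remains a scaling argument, and $\mu\le3/2$ depends on a bound for $\theta$ in Eq. (11). For $l>1$, Theorem 1 uses the nearest kink rule and does not cover a uniform choice among all kinks in range. For the 2+1 dimensional F model, logarithmic roughening suggests that $\ln t_c$ is in fact proportional to $m$, which Theorem 3 does not reach.
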